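\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.3in, 8.5in}, centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main result}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hyperbolicity and regularity: a short proof]{A short proof of hyperbolicity and local regularity for a randomly kicked Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R60; 37J51, 37H15, 37D25}

\begin{abstract}
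Khanin and Zhang proved that the global minimizer of a randomly kicked Hamilton--Jacobi equation on $\T^d$ is hyperbolic, and that the stationary viscosity solutions are smooth near it. We derive both theorems from one estimate: nearby one-sided minimizers approach the global minimizer exponentially fast. A backward minimizer acts as a descent method for the difference of the two stationary solutions, and Sard's theorem for Lipschitz maps shows that this descent converges at a geometric rate. The proof uses neither Green bundles nor second derivatives of nonsmooth functions, and it needs weaker assumptions on the kicks.
\end{abstract}

\maketitle

\section{Introduction}

A velocity field $u=b+\nabla\psi$ on $\T^d=\R^d/\Z^d$, with mean $b\in\R^d$, solves the forced Burgers equation $\partial_tu+(u\cdot\nabla)u=-\nabla F^\omega$ when $\psi$ solves
\begin{equation}\label{eq:hj}
\partial_t\psi+\tfrac12|\nabla\psi+b|^2+F^\omega(y,t)=0 .
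\end{equation}
We study \eqref{eq:hj} for a potential $F^\omega(y,t)=\sum_{j\in\Z}V_j(y)\delta(t-j)$ made of independent random kicks. Its viscosity solutions are described by the curves that minimize the Lagrangian action.

The work of E, Khanin, Mazel and Sinai \cite{EKMS} on white noise forcing in dimension one led to the following almost sure picture.
\begin{enumerate}
\item[P1.] Up to constants, there is just one backward solution $\psi^-$ and one forward solution $\psi^+$ defined for all times.
\item[P2.] There is just one global minimizer.
\item[P3.] Its Lyapunov exponents are nonzero.
\item[P4.] Near the global minimizer, $\psi^-$ and $\psi^+$ are smooth, and the graphs of their velocity fields are its unstable and stable manifolds.
\end{enumerate}
Iturriaga and Khanin \cite{IK} obtained P1 and P2 in every dimension. For $d=1$, Boritchev and Khanin \cite{BK} simplified the proof of P3 by showing directly that backward minimizers contract, using the order on the circle. Khanin and Zhang \cite{KZ} proved P3 and P4 for kicked potentials in every dimension. Their results underlie the exponential convergence theorem of \cite{IKZ}, and we know of no other proof of them for $d>1$.

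\begin{main}
We give a short proof of P3 and P4 for kicked potentials in every dimension, under weaker hypotheses than those of \cite{KZ}. See Main Theorems~\ref{hyperbolic} and~\ref{smooth}.
\end{main}

The proof in \cite{KZ} starts from quadratic growth of $Q=\psi^--\psi^+$ at its minimum. The growth constant is controlled by quantitative versions of Alexandrov's theorem. Quadratic growth makes the Green bundles transversal, and this gives P3 by the method of Arnaud \cite{Ar}. A separate analysis of cones and exit times in tempered Lyapunov charts then gives P4.

We replace quadratic growth by a lower bound on the \emph{slope} of $Q$. One step along a backward minimizer lowers $Q$ by a multiple of the squared slope (Lemma~\ref{descent}). By Sard's theorem, the slope is at least a multiple of the distance to the minimum point (Proposition~\ref{sard}). So at a positive proportion of times, $Q-\min Q$ is multiplied by a fixed factor less than one. Since $Q$ never increases, the remaining times do no harm, and no moment bound on the nondegeneracy constant is needed. The resulting exponential contraction gives P3 by differentiation. It gives P4 because the unstable manifold consists of the points that contract in this way.

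Several ingredients are borrowed. Conditioning on all kicks but one is the device of \cite{IK,KZ}. The monotonicity of $Q$ is \cite[Lemma 7.2]{KZ}, and Lemma~\ref{descent} adds a remainder term to it. Lemma~\ref{velocity} is a form of the usual Lipschitz estimate of weak KAM theory \cite{Fa}. The passage from a slope bound to geometric decay is Polyak's argument for gradient descent \cite{Po}. Proposition~\ref{sard} uses Minty's parametrization \cite{Mi} and is close in spirit to Jensen's lemma \cite{Je}. Drusvyatskiy and Lewis \cite{DL} used the same parametrization to prove a different kind of generic nondegeneracy.

\begin{remark}
No result of \cite{KZ} is used. We quote P1 and P2 from \cite{IK}, Rademacher's theorem and the area formula, and the theorems of Birkhoff and Oseledets. We also quote the stable manifold theorem, which provides the manifolds named in P4. We do not reprove the auxiliary moment estimates of \cite{KZ}, which are used again in \cite{IKZ}.
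\end{remark}

Section~\ref{sec:main} fixes the setting and states the theorems. Section~\ref{sec:visc} contains the variational estimates, and Section~\ref{sec:dyn} derives the contraction from them. Sections~\ref{sec:exp} and~\ref{sec:smooth} prove the two theorems. The Sard argument, which involves no dynamics, is given in Section~\ref{sec:sard}.

\section{Formulation of the main results}\label{sec:main}

Functions on $\T^d$ are viewed as periodic functions on $\R^d$, and $\dist$ is the flat distance on $\T^d$ or on $\T^d\times\R^d$. Let $\mathcal S\subset C^2(\T^d)$ be the support of the law of $V_0$. The first four assumptions below come from \cite{IK} and are numbered as in \cite{KZ}.

\begin{itemize}
\item[] \emph{Assumption 1.} Each $y\in\T^d$ admits $V\in\mathcal S$ and $\delta>0$ with $V(y)-V(\cdot)\ge\delta\dist(\cdot,y)^2$.
\item[] \emph{Assumption 2.} The zero potential lies in $\mathcal S$.
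\item[] \emph{Assumption 3.} Some $V\in\mathcal S$ attains its maximum at exactly one point.
\item[] \emph{Assumption 4.} $V_j=\xi_j\cdot F$, where $F=(F_1,\dots,F_M):\T^d\to\R^M$ is a fixed map and the $\xi_j\in\R^M$ are i.i.d.\ with an absolutely continuous law.
\item[] \emph{Assumption $5'$.} $\E\log^+|\xi_0|<\infty$.
\end{itemize}

Our \emph{standing hypotheses} are as follows. Assumptions 4 and $5'$ hold, and $F$ is a $C^2$ embedding. Moreover, either Assumption 1 or 2 holds and $b\in\R^d$ is arbitrary, or Assumption 3 holds and $b=0$. We take $\omega=(\xi_j)_{j\in\Z}$ and write $\theta$ for the shift, which is ergodic.

Put $\ell(v)=\frac12|v|^2-b\cdot v$. The action of a sequence $y_m,\dots,y_n\in\R^d$ is
\[
\sum_{j=m}^{n-1}\big(\ell(y_{j+1}-y_j)-V_j(y_j)\big).
\]
A sequence is a \emph{minimizer} if each of its finite pieces has least action among sequences with the same endpoints modulo $\Z^d$. It is \emph{global} if it is indexed by $\Z$. With the velocities $w_j=y_j-y_{j-1}$, a minimizer becomes an orbit $(y_{j+1},w_{j+1})=\Phi_j(y_j,w_j)$ of the symplectic maps
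\[
\Phi_j(y,w)=\big(y+w-\nabla V_j(y),\ w-\nabla V_j(y)\big).
\]
These act on $\R^d\times\R^d$ and on $\T^d\times\R^d$. At integer times, the backward and forward viscosity solutions of \eqref{eq:hj} are given by the Lax--Oleinik recursions
\begin{align}
\psi^-_{j}(y)&=\min_{u\in\R^d}\big\{\psi^-_{j-1}(u)-V_{j-1}(u)+\ell(y-u)\big\},\label{eq:minus}\\
\psi^+_{j-1}(u)&=V_{j-1}(u)+\max_{y\in\R^d}\big\{\psi^+_{j}(y)-\ell(y-u)\big\}.\label{eq:plus}
\end{align}

\begin{theorem}[\cite{IK}; see also {\cite[Sections 2 and 3]{IKZ}}]\label{IK}
Under the standing hypotheses, the following hold almost surely.
\begin{enumerate}
\item Each of \eqref{eq:minus} and \eqref{eq:plus} has a solution $(\psi_j^\pm)_{j\in\Z}$ in $C(\T^d)$, unique up to one additive constant. Modulo constants, $\psi^-_j$ is the uniform limit of the solutions started from $0$ at a time tending to $-\infty$. The same holds for $\psi_j^+$ with $+\infty$.
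\item There is a unique global minimizer $z_j=(x_j,v_j)\in\T^d\times\R^d$. The point $x_j$ is the only minimum point of $\psi_j^--\psi_j^+$ on $\T^d$. Both functions are differentiable there, and $v_j=\nabla\psi_j^\pm(x_j)+b$.
\end{enumerate}
\end{theorem}

Let $K_j=2+\sup\|D^2V_j\|$. The maps $\Phi_j^{\pm1}$ are $2K_j$-Lipschitz, and $\E\log K_0<\infty$. By Oseledets' theorem, the cocycle $D\Phi_j(z_j)$ has finite nonrandom Lyapunov exponents $\chi_1\le\dots\le\chi_{2d}$. They are the exponents of the invariant measure $\delta_{z_0(\omega)}(dz)\,\Prob(d\omega)$. Since the cocycle is symplectic, $\chi_i=-\chi_{2d+1-i}$.

\begin{mainthm}\label{hyperbolic}
Under the standing hypotheses, $\chi_d<0<\chi_{d+1}$.
\end{mainthm}

If $F$ is $C^{2+\alpha}$, then $z_0$ has local unstable and stable manifolds $W^u$ and $W^s$, whose definition is recalled in Section~\ref{sec:smooth}. Let $W^\pm$ be the set of points $(y,\nabla\psi_0^\pm(y)+b)$, where $y$ runs over the points at which this gradient exists.

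\begin{mainthm}\label{smooth}
Suppose in addition that $F$ is $C^{2+\alpha}$, where $0<\alpha\le1$. Then almost surely $\psi_0^-$ and $\psi_0^+$ are $C^{2+\alpha}$ near $x_0$, and $z_0$ has a neighborhood $N$ such that
\[
W^-\cap N=W^u\cap N,\qquad W^+\cap N=W^s\cap N .
\]
\end{mainthm}

\begin{remark}
These statements contain Main Theorems 1 and 2 of \cite{KZ}. Assumption 5 of that paper requires $\E|\xi_0|<\infty$ together with upper bounds on the density of $\xi_0$, so it implies Assumption $5'$. As in \cite{IKZ}, we add $b$ to both gradients to convert momenta into velocities.
\end{remark}

\section{Viscosity solutions and a descent inequality}\label{sec:visc}

We use a few elementary facts about semi-concave functions; see \cite{CS}. A function $f:\R^d\to\R$ is $K$-\emph{semi-concave} if $f-\frac K2|\cdot|^2$ is concave. A finite-valued infimum of such functions is again $K$-semi-concave. The superdifferential $\partial f(y)$ is the set of $p$ with $f(y+h)\le f(y)+p\cdot h+o(|h|)$. It is nonempty, it equals $\{\nabla f(y)\}$ when the gradient exists, and $p$ belongs to it exactly when
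\begin{equation}\label{eq:sc}
f(y+h)\le f(y)+p\cdot h+\tfrac K2|h|^2\qquad\text{for all }h .
\end{equation}
Taking $h=-p/K$ gives
\begin{equation}\label{eq:step}
\inf f\le f(y)-\frac{|p|^2}{2K},\qquad p\in\partial f(y).
\end{equation}
In particular, $\partial f=\{0\}$ at a minimum point. If $f\ge0$ and $f(x)=0$, then \eqref{eq:step} and \eqref{eq:sc} give
\begin{equation}\label{eq:two}
\frac{|p|^2}{2K}\le f(y)\le\frac K2|y-x|^2,\qquad p\in\partial f(y).
\end{equation}
Finally, if $f\le g$ and $f(y)=g(y)$, then $\partial g(y)\subset\partial f(y)$.

By \eqref{eq:minus} and \eqref{eq:plus}, the functions $\psi_j^-$ and $V_j-\psi_j^+$ are $1$-semi-concave. Hence $-\psi_j^+$ is $(K_j-1)$-semi-concave, and
\[
Q_j=\psi_j^--\psi_j^+
\]
is $K_j$-semi-concave. Define
\[
B_j(u,y)=\psi^-_{j-1}(u)-V_{j-1}(u)+\ell(y-u)-\psi_j^+(y).
\]
The two recursions now read
\begin{equation}\label{eq:B}
Q_j(y)=\min_uB_j(u,y),\qquad Q_{j-1}(u)=\min_yB_j(u,y).
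\end{equation}
So $\min Q_j$ does not depend on $j$, and we choose the additive constants to make it zero. Then $Q_j\ge0$ vanishes only at $x_j$, and $Q_j^\omega=Q_0^{\theta^j\omega}$.

Starting from any $y_0$, choose successively a minimum point $y_{j-1}$ of $B_j(\cdot,y_j)$, for $j=0,-1,\dots$. Put $w_j=y_j-y_{j-1}$ and $\zeta_j=(y_j,w_j)$. We call the backward minimizer $(\zeta_j)_{j\le0}$ a \emph{characteristic} ending at $y_0$.

Fixing $u=y_{j-1}$ in \eqref{eq:minus} gives a smooth upper bound for $\psi^-_j$ that is exact at $y_j$. Therefore
\begin{equation}\label{eq:super}
w_j-b\in\partial\psi_j^-(y_j).
\end{equation}
For $j<0$, the function $\psi_j^--V_j+\ell(y_{j+1}-\cdot)$ is minimal at $y_j$, so its superdifferential there is $\{0\}$. By \eqref{eq:super} this gives $w_{j+1}=w_j-\nabla V_j(y_j)$, that is, $\zeta_{j+1}=\Phi_j(\zeta_j)$.

\begin{lemma}\label{descent}
Along a characteristic, for each $j\le0$ there is $p\in\partial Q_j(y_j)$ such that
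\[
Q_{j-1}(y_{j-1})\le Q_j(y_j)-\frac{|p|^2}{2K_j}.
\]
\end{lemma}

\begin{proof}
The function $f=B_j(y_{j-1},\cdot)$ is $K_j$-semi-concave. By \eqref{eq:B}, we have $f\ge Q_j$ with equality at $y_j$, and $\min f=Q_{j-1}(y_{j-1})$. Take any $p\in\partial f(y_j)\subset\partial Q_j(y_j)$ and apply \eqref{eq:step} to $f$.
\end{proof}

\begin{lemma}\label{velocity}
Along a characteristic, $\dist(\zeta_j,z_j)\le2K_j\dist(y_j,x_j)$.
\end{lemma}

\begin{proof}
Let $x$ be a lift of $x_j$ nearest to $y_j$, and put
\[
f(y)=\psi_j^-(y)-\psi_j^-(x)-(v_j-b)\cdot(y-x)+\tfrac{K_j-1}2|y-x|^2 .
\]
This function is $K_j$-semi-concave and vanishes at $x$. Applying \eqref{eq:sc} to $-\psi_j^+$ at $x$ shows that $f\ge Q_j\ge0$. By \eqref{eq:super}, the vector $w_j-v_j+(K_j-1)(y_j-x)$ lies in $\partial f(y_j)$. By \eqref{eq:two}, its norm is at most $K_j|y_j-x|$. Hence $|w_j-v_j|\le(2K_j-1)|y_j-x|$.
\end{proof}

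To make use of Lemma~\ref{descent}, we need a lower bound on $|p|$. It comes from the following statement, which is proved in Section~\ref{sec:sard}.

\begin{proposition}\label{sard}
Let $\psi:\R^d\to\R$ be semi-concave, let $F:\R^d\to\R^M$ be a $C^2$ immersion, and put $H_c=\psi-c\cdot F$. For Lebesgue almost every $c\in\R^M$ the following holds. If $0\in\partial H_c(x)$, then there is $\varepsilon>0$ such that
\[
|p|\ge\varepsilon|y-x|\qquad\text{whenever }|y-x|<\varepsilon\text{ and }p\in\partial H_c(y).
\]
\end{proposition}

\begin{corollary}\label{good}
For some $a\in(0,1)$, the following event $G$ has positive probability: $K_0\le1/a$, and
\begin{equation}\label{eq:good}
|p|\ge a\dist(y,x_0)\qquad\text{whenever }Q_0(y)<a\text{ and }p\in\partial Q_0(y).
\end{equation}
\end{corollary}

\begin{proof}
First, $G$ is measurable. By \eqref{eq:sc}, the relation $p\in\partial Q_0(y)$ is a closed condition on $(K_0,Q_0,y,p)$. The pair $(y,p)$ ranges over a $\sigma$-compact space. So the failure of \eqref{eq:good} is an $F_\sigma$ condition on $(K_0,Q_0,x_0)\in\R\times C(\T^d)\times\T^d$.

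Write $Q_0=\psi-\xi_0\cdot F$, where $\psi=\psi_0^-+(V_0-\psi_0^+)$ is $2$-semi-concave. By Theorem~\ref{IK}(1) and \eqref{eq:plus}, $\psi$ is determined up to a constant by $(\xi_j)_{j\ne0}$. Conditionally on these kicks, the law of $\xi_0$ is absolutely continuous. Hence the conclusion of Proposition~\ref{sard} holds almost surely for $Q_0$ at its minimum point $x_0$. The sets $\{Q_0<a\}\subset\T^d$ shrink to $x_0$ as $a\to0$. So almost every $\omega$ satisfies both conditions for all small $a$, and $\Prob(G)\to1$ as $a\to0$.
\end{proof}

\section{Exponential contraction near the global minimizer}\label{sec:dyn}

Fix $a$ and $G$ as in Corollary~\ref{good}, and put $\lambda=\frac12a^4\,\Prob(G)>0$.

\begin{proposition}\label{contraction}
Almost surely there is $C=C(\omega)<\infty$ such that every characteristic with $Q_0(y_0)<a$ satisfies
\begin{equation}\label{eq:contraction}
\dist(\zeta_{-n},z_{-n})\le Ce^{-\lambda n}\dist(y_0,x_0),\qquad n\ge0 .
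\end{equation}
\end{proposition}

\begin{proof}
Write $q_j=Q_j(y_j)$ and $d_j=\dist(y_j,x_j)$. By Lemma~\ref{descent}, $0\le q_{j-1}\le q_j<a$ for all $j\le0$. Call $j$ \emph{good} if $\theta^j\omega\in G$. At a good time, Lemma~\ref{descent} with \eqref{eq:good}, and then \eqref{eq:two}, give
\[
q_j-q_{j-1}\ \ge\ \tfrac12a^3d_j^2\ \ge\ a^4q_j .
\]
Thus $q_{j-1}\le(1-a^4)q_j$ and $d_j^2\le2a^{-3}q_j$. By Lemma~\ref{velocity}, the latter bound implies $\dist(\zeta_j,z_j)^2\le8a^{-5}q_j$.

Let $0\ge-n_1>-n_2>\cdots$ be the good times. Since $q_0\le\frac12K_0d_0^2$, we obtain
\[
\dist(\zeta_{-n_k},z_{-n_k})\le2a^{-5/2}K_0^{1/2}(1-a^4)^{(k-1)/2}\,d_0 .
\]
Given $n\ge0$, let $k$ be the least index with $n_k\ge n$. Put $S_n=\sum_{i=1}^n\log(2K_{-i})$. The map from time $-n_k$ to time $-n$ has Lipschitz constant at most $e^{S_{n_k}-S_n}$, so
\[
\dist(\zeta_{-n},z_{-n})\le2a^{-5/2}K_0^{1/2}\,e^{S_{n_k}-S_n}(1-a^4)^{(k-1)/2}\,d_0 .
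\]
The coefficient of $d_0$ depends only on $\omega$ and $n$. By Birkhoff's theorem, $k/n\to\Prob(G)$, $n_k/n\to1$, and $S_n/n$ has a finite limit. Hence $S_{n_k}-S_n=o(n)$, and the coefficient has exponential rate $\frac12\Prob(G)\log(1-a^4)<-\lambda$.
\end{proof}

\section{Nonzero Lyapunov exponents}\label{sec:exp}

\begin{proof}[Proof of Main Theorem~\ref{hyperbolic}]
Let $T_n$ be the derivative of $\Phi_{-n}^{-1}\circ\dots\circ\Phi_{-1}^{-1}$ at $z_0$, and let
\[
E=\Big\{\eta\in\R^d\times\R^d:\ \limsup_{n\to\infty}\tfrac1n\log|T_n\eta|\le-\lambda\Big\}.
\]
By Oseledets' theorem, $E$ is a subspace whose dimension is the number of indices $i$ with $\chi_i\ge\lambda$. Since $\chi_d\le0$, this dimension is at most $d$.

Fix $e\in\R^d$. For small $t>0$, take a characteristic ending at $x_0+te$, and write its endpoint as $\zeta_0=z_0+t\eta_t$. By Lemma~\ref{velocity}, the vectors $\eta_t$ are bounded. So they converge to some $\eta=(e,e')$ along a sequence $t\to0$. Divide \eqref{eq:contraction} by $t$ and pass to the limit with $n$ fixed. This gives $|T_n\eta|\le Ce^{-\lambda n}|e|$, so $\eta\in E$.

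Thus $E$ projects onto the first factor $\R^d$. It follows that $\dim E=d$ and $\chi_{d+1}=-\chi_d\ge\lambda$.
\end{proof}

The proof also shows that $E$ is the whole unstable subspace, and that it projects isomorphically onto the first factor.

\section{Local smoothness of the viscosity solutions}\label{sec:smooth}

We recall the stable manifold theorem in Ruelle's form.

\begin{theorem}[{\cite[Theorem 5.1]{Ru}}]\label{ruelle}
Let $\tau$ be an ergodic transformation preserving $\Prob$. Let $f_\omega$ be a measurable family of $C^{1+\alpha}$ maps from the closed unit ball of $\R^m$ to $\R^m$, with $f_\omega(0)=0$ and $\E\log^+\|f_\omega\|_{C^{1+\alpha}}<\infty$. Put $f^n_\omega=f_{\tau^{n-1}\omega}\circ\dots\circ f_\omega$. Suppose that the Lyapunov exponents of $Df_\omega^n(0)$ are finite, and that $-\mu<0$ is not one of them. Then there are random variables $\beta>r>0$ such that almost surely
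\[
\big\{\eta:\ |\eta|<r,\ \ |f_\omega^n(\eta)|\le\beta e^{-\mu n}\text{ for all }n\ge0\big\}
\]
is a $C^{1+\alpha}$ submanifold. Its tangent space at $0$ consists of the vectors whose exponent is less than $-\mu$.
\end{theorem}

Lift $(z_j)$ to an orbit in $\R^d\times\R^d$, and take $0<\mu<\chi_{d+1}$. The local unstable manifold $W^u$ is the translate by $z_0$ of the set above, for
\[
\tau=\theta^{-1},\qquad f_\omega(\eta)=\Phi_{-1}^{-1}(z_0+\eta)-z_{-1}.
\]
The local stable manifold $W^s$ is obtained in the same way from $\tau=\theta$ and $f_\omega(\eta)=\Phi_0(z_0+\eta)-z_1$. The integrability condition holds by Assumption $5'$, since $F$ is $C^{2+\alpha}$. As usual, the germs of these manifolds at $z_0$ do not depend on $\mu$, so we may take $\mu$ as small as we like.

\begin{proof}[Proof of Main Theorem~\ref{smooth}]
\emph{The backward solution.} Take $\mu<\lambda$. The tangent space of $W^u$ at $z_0$ is $E$, which projects isomorphically onto the first factor. So in a product neighborhood of $z_0$, the manifold $W^u$ is the graph $w=\sigma(y)$ of a $C^{1+\alpha}$ map $\sigma$.

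Take a characteristic ending at a point $y_0$ close to $x_0$. If $|y_0-x_0|$ is small enough, all the distances in \eqref{eq:contraction} are less than $1/4$. They then equal the distances between the lifted orbits, by induction using $y_{j-1}-x_{j-1}=(y_j-x_j)-(w_j-v_j)$. If also $C|y_0-x_0|<r$, then \eqref{eq:contraction} shows that $\zeta_0\in W^u$. Since $\zeta_0\to z_0$ as $y_0\to x_0$, we get $w_0=\sigma(y_0)$ for all $y_0$ near $x_0$.

By \eqref{eq:super}, it follows that $\nabla\psi_0^-+b=\sigma$ near $x_0$ wherever the gradient exists, hence almost everywhere. A Lipschitz function whose gradient agrees almost everywhere with a continuous map is $C^1$, with that map as its gradient. Therefore $\psi_0^-$ is $C^{2+\alpha}$ near $x_0$, and $W^-$ coincides with $W^u$ near $z_0$.

\emph{The forward solution.} Reverse time: replace $V_j$ by $V_{-j}$ and $b$ by $-b$. The standing hypotheses are preserved. By \eqref{eq:minus} and \eqref{eq:plus}, the solutions of the reversed system are $\check\psi_j^\pm=V_{-j}-\psi^\mp_{-j}$, so $\check Q_j=Q_{-j}$. The involutions
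\[
\iota_j(y,w)=(y,\nabla V_j(y)-w)
\]
satisfy $\iota_{j+1}\circ\Phi_j=\Phi_{j+1}^{-1}\circ\iota_j$. Hence they turn an orbit $(\check\zeta_j)$ of the reversed system into an orbit $\zeta_j=\iota_j(\check\zeta_{-j})$ of the original one. Also, $\iota_j$ maps the graph of $\nabla\check\psi^-_{-j}-b$ to the graph of $\nabla\psi_j^++b$. In particular, the reversed global minimizer corresponds to $(z_j)$. The Lipschitz constant of $\iota_j$ is at most $K_j$, which is almost surely $e^{o(|j|)}$.

Proposition~\ref{contraction} for the reversed system therefore gives a constant $\lambda'>0$ and an almost surely finite $C'$ with the following property. Above each $y_0$ near $x_0$ there is a point $\zeta_0=(y_0,w_0)$ whose forward orbit satisfies
\[
\dist(\zeta_n,z_n)\le C'e^{-\lambda'n}\dist(y_0,x_0),\qquad n\ge0,
\]
and $w_0=\nabla\psi_0^+(y_0)+b$ whenever this gradient exists. Differentiating as in Section~\ref{sec:exp} shows that the stable subspace projects isomorphically onto the first factor. The argument for $\psi_0^-$ now applies to $\psi_0^+$ and $W^s$, with $\mu<\lambda'$.
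\end{proof}

\section{Generic nondegeneracy of critical points}\label{sec:sard}

We use Sard's theorem in the following form. \emph{Let $g$ be a locally Lipschitz map from an open subset of $\R^M$ to $\R^M$. Then almost every $c\in\R^M$ is a regular value: at every point of $g^{-1}(c)$, the derivative of $g$ exists and is invertible.} Indeed, the points where $g$ is not differentiable form a null set by Rademacher's theorem, so their image is null. The image of $\{\det Dg=0\}$ is null by the area formula \cite[Chapter 3]{EG}.

\begin{proof}[Proof of Proposition~\ref{sard}]
Let $\psi$ be $K$-semi-concave, and let $\Gamma=\{(y,q):q\in\partial\psi(y)\}$. Following Minty, we use
\[
s=(K+1)y-q
\]
as a coordinate on $\Gamma$. Adding the inequalities \eqref{eq:sc} at two points of $\Gamma$ gives $(q-\tilde q)\cdot(y-\tilde y)\le K|y-\tilde y|^2$. Hence $(s-\tilde s)\cdot(y-\tilde y)\ge|y-\tilde y|^2$, and so
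\begin{equation}\label{eq:minty}
|y-\tilde y|\le|s-\tilde s| .
\end{equation}
Every $s\in\R^d$ occurs: take for $y$ the maximum point of the strongly concave function $\psi(y)+s\cdot y-\frac{K+1}2|y|^2$. Thus $\Gamma$ is parametrized by a Lipschitz map $s\mapsto(y(s),q(s))$ defined on $\R^d$.

For a set $I\subset\{1,\dots,M\}$ of $d$ indices, split $c=(c_I,c')$ and write
\[
\nabla(c\cdot F)(y)=J(y)c_I+J'(y)c' .
\]
Here $J(y)$ is the square matrix with columns $\nabla F_i(y)$, $i\in I$, and $J'(y)$ is formed from the other gradients. On the open set of $(s,c')\in\R^M$ where $J(y(s))$ is invertible, define the locally Lipschitz map
\[
g_I(s,c')=\Big(J(y(s))^{-1}\big[q(s)-J'(y(s))c'\big],\ c'\Big).
\]
For any $c=(c_I,c')$ we have
\begin{equation}\label{eq:g}
g_I(s,c')-c=\big(J(y)^{-1}p,\ 0\big),\qquad\text{where } y=y(s),\quad p=q(s)-\nabla(c\cdot F)(y).
\end{equation}
As $s$ runs over $\R^d$, this pair $(y,p)$ runs over the graph of $\partial H_c$.

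Almost every $c$ is a regular value of all the finitely many maps $g_I$. Fix such a $c$, and let $0\in\partial H_c(x)$. Since $F$ is an immersion, we can choose $I$ so that $J(x)$ is invertible. Let $s_*$ be the parameter of the pair $(x,0)$. Then $g_I(s_*,c')=c$, so $Dg_I(s_*,c')$ exists and is invertible.

Suppose the conclusion fails at $x$. Then there are $y_n\to x$ and $p_n\in\partial H_c(y_n)$ with $|p_n|<|y_n-x|/n$. Their parameters $s_n=(K+1)y_n-p_n-\nabla(c\cdot F)(y_n)$ tend to $s_*$ and differ from it. By \eqref{eq:g} and \eqref{eq:minty},
\[
|g_I(s_n,c')-g_I(s_*,c')|=O(|p_n|)=o(|y_n-x|)=o(|s_n-s_*|).
\]
This contradicts the invertibility of $Dg_I(s_*,c')$.
\end{proof}

\end{document}
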